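\documentclass[aps,prd,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Gravitational decoupling for arbitrary space-times and rotating black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exact gravitational decoupling of rotating systems due to Contreras, Ovalle and Casadio requires a metric of G\"urses--G\"ursey form and a single rotation parameter for all sources. We remove both restrictions. We show that the only deformations whose mixed Einstein tensor is linear in an arbitrary function are Kerr--Schild transformations along null geodesics, and that they become universal when applied in succession. Six of them lead locally from any seed to any analytic metric, and five generically do not. The same sharp number holds for smooth stationary axially symmetric metrics. Globally, we prove that every smooth, stationary, asymptotically flat black hole with a horizon-penetrating slicing of standard topology follows from the Schwarzschild metric by finitely many exact linear decouplings. We also superpose two sources with opposite rotation parameters in closed form.
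\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Gravitational waves~\cite{LIGO} and horizon-scale images~\cite{EHT} now probe the geometry around black holes (BHs). To use them as tests of the Kerr solution~\cite{Kerr}, one needs rotating metrics that include surrounding matter or new fields. Such metrics are hard to build, because the Einstein equations are nonlinear, and they are often obtained from the Newman--Janis prescription~\cite{NJ}.

The gravitational decoupling (GD)~\cite{O17,O19} instead deforms a known seed so that the additional source obeys its own set of equations. Contreras, Ovalle and Casadio~\cite{COC} carried this method to axial symmetry. They observed that the mixed Einstein tensor of the G\"urses--G\"ursey metric~\cite{GG} is exactly linear in its mass function. Sources therefore decouple under two conditions: the metric must have the G\"urses--G\"ursey form, and all sources must share one rotation parameter $a$. They also expressed the expectation that a GD exists for any space-time, if a linear decomposition of the Einstein tensor can be found. Their hairy BHs have been widely used since (see {\em e.g.}~\cite{Dalui,Dasgupta}). The composition of several decouplings has recently been studied for static spherical systems~\cite{Giusti,Andrade}.

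Two other lines of work are close to ours. First, it is classical that the mixed Ricci tensor is linear under a Kerr--Schild transformation along null geodesics, on any background~\cite{GG,Xan,Taub,DG}. Multiple Kerr--Schild forms are known for special metrics~\cite{PD,CL}, and nested transformations were considered in Ref.~\cite{Huber}. Second, every analytic metric is locally a deformation of a flat one by a 2-form and a conformal factor~\cite{CLS,LS,LC}. In those variables the field equations are polynomial, but they remain nonlinear~\cite{Harte}. To our knowledge, it was not known whether a general metric can be reached by deformations that are all exactly linear.

We prove that it can. We first determine all exact decouplings with one arbitrary function (Result~1). We then show that locally six of them suffice and that this number is optimal (Result~2). Next we give necessary and sufficient conditions for two smooth metrics to be connected globally (Result~3). Finally, we generate a general stationary BH from the Schwarzschild seed, all the way from the horizon to infinity (Result~4). The local argument follows the Cauchy--Kovalevskaya approach of Refs.~\cite{CLS,LS}. The global one rests on the implicit function theorem of Nash~\cite{Nash}, in the form given by Gromov~\cite{Gromov}.

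Section~\ref{gd} develops the GD for arbitrary space-times. Section~\ref{bh} applies it to rotating BHs and gives an explicit solution whose hair counter-rotates. Our conclusions are in Section~\ref{con}, and the main technical lemma is proved in the Appendix.

\section{Gravitational decoupling}
\label{gd}

We consider the Einstein equations with two sources,\footnote{We set $G_{\rm N}=c=1$ and use the signature $(-+++)$. A dot between covectors denotes their product with the inverse of the background metric.}
\begin{equation}
G^\mu{}_\nu[\tilde g]=8\pi\left(T^\mu{}_\nu+S^\mu{}_\nu\right),
\end{equation}
where $T^\mu{}_\nu$ alone generates a seed metric $g$. A deformation of the seed is a smooth family of Lorentzian metrics $g(x,s)$ with $g(x,0)=g$, in which the parameter $s$ is replaced by a function $f(x)$. We call it an {\em exact decoupling} if, for every $f$,
\begin{equation}
\label{deco}
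G^\mu{}_\nu[g(x,f(x))]=G^\mu{}_\nu[g]+{\cal G}^\mu{}_\nu(f),
\end{equation}
with ${\cal G}$ a linear operator. The second source then obeys the linear equation ${\cal G}^\mu{}_\nu(f)=8\pi S^\mu{}_\nu$, however large it is.

\subsection{Single deformation}
\label{single}

We begin with the known case. If $k$ is null and geodesic, the metric
\begin{equation}
\label{step}
\tilde g=g+h,\qquad h=H\,k\otimes k,
\end{equation}
has inverse $g^{\mu\nu}-h^{\mu\nu}$ and the same volume element as $g$. Its Ricci tensor is~\cite{Taub,DG}
\begin{equation}
\label{ricci}
\tilde R^\mu{}_\nu=R^\mu{}_\nu-h^{\mu\rho}R_{\rho\nu}
+\tfrac12\nabla_\rho\left(\nabla_\nu h^{\mu\rho}+\nabla^\mu h^\rho{}_\nu-\nabla^\rho h^\mu{}_\nu\right),
\end{equation}
so Eq.~\eqref{deco} holds with $f=H$. Let us show that there is no other possibility.

Assume Eq.~\eqref{deco}, so that $R^\mu{}_\nu$ is also affine in $f$. The coefficient of $\partial\partial f$ must then be independent of $s$, and the terms quadratic in $\partial f$ must vanish. Neither involves $x$-derivatives of $g(x,s)$. We may therefore freeze that dependence at one point and take $f=F(z)$, where $z=\xi_\mu x^\mu$ and $\xi$ is constant. Put $h=\partial_s g$ and $\tau={\rm tr}\,h$, and move indices with $g(s)$. The frozen metric has $R^\mu{}_\nu=\sigma^\mu{}_\nu F''$, where
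\begin{equation}
\label{symbol}
2\sigma^\mu{}_\nu=\xi^\mu h_{\nu\rho}\xi^\rho+\xi_\nu h^{\mu\rho}\xi_\rho-(\xi\cdot\xi)\,h^\mu{}_\nu-\tau\,\xi^\mu\xi_\nu
\end{equation}
does not depend on $s$.

For linear $F$ the frozen metric is thus Ricci flat. If $\xi$ is not null, the hypersurfaces of constant $z$ are flat, and their extrinsic curvature is proportional to the restriction $h_\perp$ of $h$. The Gauss equation gives
\begin{equation}
0=({\rm tr}\,h_\perp)^2-{\rm tr}\,h_\perp^2=\tau^2-{\rm tr}\,h^2-2\,\frac{(\tau h-h^2)(\xi,\xi)}{\xi\cdot\xi}.
\end{equation}
As $\xi$ is arbitrary, $(\tau^2-{\rm tr}\,h^2)\,g=2(\tau h-h^2)$. The trace of this identity gives $\tau^2={\rm tr}\,h^2$, and hence $h^2=\tau h$.

Next, a constant vector $Y$ with $\xi_\mu Y^\mu=0$ is a Killing vector of the frozen metric. Therefore
\begin{equation}
R^\mu{}_\nu Y^\nu=\nabla_\nu\nabla^\mu Y^\nu=\frac{1}{\sqrt{-g}}\,\partial_z\!\left(\sqrt{-g}\,F'\,\sigma^\mu{}_\nu Y^\nu\right),
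\end{equation}
where the coefficient of $F'$ inside the derivative is identified from the $F''$ term. The $F'^2$ term is $\frac12\tau\,\sigma^\mu{}_\nu Y^\nu$ and must vanish. Contracting it with $Y_\mu$ gives $\tau\,h(Y,Y)=0$. Every vector lies in some non-null hyperplane, so $\tau=0$ and $h^2=0$.

The image of $h$ is then totally null. In Lorentzian signature this means $h=\pm k\otimes k$ with $k$ null. Moreover, the trace of Eq.~\eqref{symbol} shows that $h^{\mu\nu}=-\partial_s g^{\mu\nu}$ is independent of $s$. Hence $g(x,s)=g\pm s\,k\otimes k$.

It remains to see that $k$ is geodesic. For any null $k$, the metric~\eqref{step} changes the connection by
\begin{equation}
C^\rho_{\mu\nu}=\nabla_{(\mu}h_{\nu)}{}^\rho-\tfrac12\nabla^\rho h_{\mu\nu}+\tfrac12H k^\rho k^\sigma\nabla_\sigma h_{\mu\nu},\qquad C^\rho_{\rho\nu}=0 .
\end{equation}
With $A=\nabla_k k$, the Ricci scalar becomes
\begin{align}
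\tilde R&=\tilde g^{\mu\nu}R_{\mu\nu}+\nabla_\mu\nabla_\nu h^{\mu\nu}+\tfrac12C^\rho_{\mu\nu}\nabla_\rho h^{\mu\nu}\nonumber\\
&=R-h^{\mu\nu}R_{\mu\nu}+\nabla_\mu\nabla_\nu h^{\mu\nu}+\tfrac12H^2A\cdot A .
\end{align}
Linearity requires $A\cdot A=0$. Since also $A\cdot k=0$, the vector $A$ is parallel to $k$. We conclude the following.

\medskip\noindent{\bf Result 1.} {\em Wherever it is nontrivial, a deformation is an exact decoupling if and only if it has the form $g\pm f\,k\otimes k$ with $k$ null and geodesic.}\medskip

We call the transformation~\eqref{step} a {\em step}. It is enough that $k$ be defined near the support of the amplitude $H$. Every closed null 1-form is geodesic and so provides a step. Steps can be reversed, because $k$ is also null and geodesic for $\tilde g$.

\subsection{Successive deformations: local case}
\label{local}

A {\em chain} is a finite sequence of steps
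\begin{equation}
g_i=g_{i-1}+H_i\,k_i\otimes k_i,\qquad g_0=g,
\end{equation}
with $k_i$ null and geodesic for $g_{i-1}$. The source of the final metric splits exactly as
\begin{equation}
\label{split}
\tilde T^\mu{}_\nu=T^\mu{}_\nu+\sum_i S_i{}^\mu{}_\nu,\qquad {\cal G}_i{}^\mu{}_\nu(H_i)=8\pi S_i{}^\mu{}_\nu ,
\end{equation}
where ${\cal G}_i$ is the linear operator obtained from Eq.~\eqref{ricci} on the background $g_{i-1}$.

To treat symmetries uniformly, we use $4-d$ Killing coordinates $y$ and $d$ further coordinates $x$ on a manifold $\Sigma$. A tensor is {\em invariant} if it does not depend on $y$. The cases $d=4$, $3$ and $2$ describe general, stationary, and stationary axially symmetric systems, the last away from the axis. We do not assume circularity.

Take two metrics $g$ and $\tilde g$, and a point in each space-time. We look for a local diffeomorphism $\psi$ between neighbourhoods of these points, and for functions $u_i$ and $H_i$, such that
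\begin{align}
\label{sys1}
\psi^*\tilde g&=g+\sum_{i=1}^6H_i\,du_i\otimes du_i,\\
\label{sys2}
0&=\Big(g+\sum_{j<i}H_j\,du_j\otimes du_j\Big)^{-1}(du_i,du_i),\qquad i=1,\dots,6 .
\end{align}
These are sixteen equations for sixteen unknowns. At the chosen point they are satisfied if $d\psi$ is an isometry, $H_i=0$, and the $du_i$ are the six null covectors
\begin{equation}
k_i\in\{e^0\pm e^1,\ e^0\pm e^2,\ e^0\pm e^3\}
\end{equation}
of an orthonormal coframe.

We now vary these data along a covector $\xi$, with $\delta(d\psi)=\xi\otimes X$, $\delta(du_i)=w_i\,\xi$ and $\delta H_i=\eta_i$. This gives
\begin{align}
\label{lin1}
\xi_\mu X_\nu+\xi_\nu X_\mu&=\sum_i\eta_i\,k_{i\mu}k_{i\nu},\\
\label{lin2}
2\,(k_i\cdot\xi)\,w_i&=\sum_{j<i}\eta_j\,(k_j\cdot k_i)^2 .
\end{align}
The six tensors $k_i\otimes k_i$ are a basis of the traceless symmetric tensors whose $12$, $13$ and $23$ components vanish. Equation~\eqref{lin1} therefore fixes the $\eta_i$ and imposes\footnote{The last three conditions also arise when a three-dimensional metric is diagonalised~\cite{DY}.}
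\begin{equation}
\xi\cdot X=0,\qquad \xi_1X_2+\xi_2X_1=\xi_1X_3+\xi_3X_1=\xi_2X_3+\xi_3X_2=0 .
\end{equation}
The system is block triangular. Up to a nonzero constant, its determinant is
\begin{equation}
\label{det}
\xi_0\,\xi_1\,\xi_2\,\xi_3\,(\xi_0^2-\xi_1^2)(\xi_0^2-\xi_2^2)(\xi_0^2-\xi_3^2).
\end{equation}

Choose coordinates such that $dx^1$ is not a zero of this polynomial, and put $U=(\psi,u_1,\dots,u_6)$. The ordinary implicit function theorem solves Eqs.~\eqref{sys1} and~\eqref{sys2} for the $H_i$ and for
\begin{equation}
\label{cauchy}
\partial_1U={\cal F}(x,U,\partial'U),
\end{equation}
where $\partial'$ denotes the remaining derivatives. For analytic metrics, the Cauchy--Kovalevskaya theorem gives a solution with the prescribed first derivatives at the point.

For $d=2$ analyticity is not needed. Suppose that both metrics are smooth and invariant, with timelike group orbits at the chosen points. We take $\psi$ and the $u_i$ to be linear in $y$ with constant coefficients, plus unknown functions of $(x^1,x^2)$. This is compatible with $d\psi$ being an isometry at the point, since both orbit planes are timelike. Equation~\eqref{cauchy} is now a system for ten functions of two variables. Its characteristics are the zeros of the polynomial~\eqref{det} in the spacelike plane spanned by $dx^1$ and $dx^2$.

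Those zeros come from ten distinct real hyperplanes, which cut a generic plane in ten distinct lines. All spacelike planes are related by Lorentz transformations, so we can choose the coframe to make our plane generic. Equation~\eqref{cauchy} is then strictly hyperbolic. After adjoining $\partial_2U$ to the unknowns it becomes a smoothly diagonalisable quasilinear system in two variables, and such systems have smooth local solutions~\cite{CH}.

Let us now show that five steps are too few, even with twisting congruences. Fix the seed $g$, and suppose that $\tilde g$ is reached on some open set by five steps and a diffeomorphism. For $d=2$ we mean invariant steps and a diffeomorphism of the above form. The $n$-jet of $\tilde g$ at a point is then a smooth function of:
\begin{itemize}
\item[a)] the point and the $(n+1)$-jet of $\psi$;
\item[b)] the $n$-jets of the five amplitudes;
\item[c)] the $n$-jets of the five null directions along coordinate hypersurfaces transverse to them.
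\end{itemize}
Item c) suffices because the geodesic equation determines the transverse derivatives of $k_i$ from the $n$-jet of $g_{i-1}$. If $d=2$ and $k_i$ is tangent to the orbits on an open set, its direction is fixed algebraically on a smaller open set and adds no parameters.

These data range over finitely many manifolds of dimension at most
\begin{equation}
4\binom{n+1+d}{d}+5\binom{n+d}{d}+O(n^{d-1})=9\,\frac{n^d}{d!}+O(n^{d-1}).
\end{equation}
The symmetric tensors $P$ whose components are polynomials in $x$ of degree at most $n$ form a space of dimension $10\binom{n+d}{d}$, which is larger when $n$ is large. Given any $\tilde g$, the data a)--c) determine smoothly the unique $P$ for which $\tilde g+P$ has the resulting jet. The image of this map has measure zero. So for almost every small $P$, no open subset of $\tilde g+P$ is reached in five steps.

\medskip\noindent{\bf Result 2.} {\em Near any point, every analytic metric is isometric to the end of a six-step chain starting from any analytic seed. For smooth stationary axially symmetric metrics and seeds, six invariant steps suffice near every point off the axis where the orbits are timelike. In both cases five steps generically fail on every open set.}

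\subsection{Successive deformations: global case}
\label{global}

For extended regions we use the following lemma, which is proved in the Appendix.

\medskip\noindent{\bf Lemma.} {\em Let $g_*$ be a smooth invariant metric on the closure of a coordinate ball $U\subset\Sigma$. There are a smaller concentric ball $B$ and a $C^\infty(\bar U)$ neighbourhood ${\cal N}$ of $g_*$ with the following property. Any two invariant metrics in ${\cal N}$ that have the same volume element and coincide outside $B$ are joined by at most $N_0=42(d+1)+2$ invariant steps, compactly supported in $U$.}\medskip

Let $g_s$, with $0\le s\le1$, be a smooth path of invariant Lorentzian metrics that is constant outside a compact set $K\subset\Sigma$. Suppose that its ends have the same volume element. After a conformal rescaling, we can assume that all the $g_s$ do.

Fix $s_0$, and cover $K$ by finitely many balls $B_j$ given by the Lemma for $g_*=g_{s_0}$. Take functions $\chi_j\ge0$ supported in $B_j$, whose sum is at most one everywhere and equal to one on $K$. Define
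\begin{equation}
g^{(j)}(x)=g_{s_j(x)}(x),\qquad s_j=s_0+(s-s_0)(\chi_1+\dots+\chi_j).
\end{equation}
These metrics lead from $g_{s_0}$ to $g_s$. They have the same volume element, and consecutive ones differ only in one ball. For $s$ near $s_0$ they lie in all the neighbourhoods ${\cal N}$, so a chain joins $g_{s_0}$ to $g_s$.

Being joined by a chain is an equivalence relation, and we have just shown that its classes are open in $[0,1]$. Hence $g_0$ is joined to $g_1$. Conversely, each step preserves the volume element and is the end of the Lorentzian path $g+sH\,k\otimes k$. We have thus proved:

\medskip\noindent{\bf Result 3.} {\em Two smooth invariant metrics that coincide outside a compact subset of $\Sigma$ are joined by a finite chain of compactly supported invariant steps if and only if (i) they have the same volume element, and (ii) they are homotopic through invariant Lorentzian metrics fixed outside a compact set.}

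\subsubsection{Strategy}

Chains can be generated without solving for geodesics at each stage. Given a metric $\gamma$, a null covector $k$ and a covector $p$ with $\gamma^{-1}(k,p)\neq0$, there is exactly one amplitude along $k$ that makes $p$ null:
\begin{equation}
\label{amp}
\gamma\ \longrightarrow\ \gamma+\frac{\gamma^{-1}(p,p)}{\left[\gamma^{-1}(k,p)\right]^2}\;k\otimes k .
\end{equation}
This leads to the following scheme.
\begin{enumerate}
\item Choose a function $u_1$ with null gradient in the seed, and arbitrary functions $u_2,\dots,u_N$.
\item For $i<N$, apply Eq.~\eqref{amp} with $k=du_i$ and $p=du_{i+1}$, wherever the denominator is nonzero. This is a step, and it makes $du_{i+1}$ null and therefore geodesic.
\item Choose the last amplitude $H_N$ freely, and read off the sources from Eq.~\eqref{split}.
\end{enumerate}
Apart from the choice of $u_1$, the scheme involves only algebra and differentiation. Under the hypotheses of Result~2, it reaches every metric locally with $N=6$.

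\subsubsection{Recovering the G\"urses--G\"ursey decoupling}

As a check, write flat space as $\eta$ in spheroidal coordinates, with $\rho^2=r^2+a^2\cos^2\theta$. The Kerr--Schild form of the G\"urses--G\"ursey metric is
\begin{equation}
\label{GGKS}
\eta+\frac{2\,r\,m(r)}{\rho^2}\,\ell_a\otimes\ell_a,\qquad
\ell_a=dt-a\sin^2\theta\,d\phi+\frac{\rho^2\,dr}{r^2+a^2}.
\end{equation}
The deformation $m\to m+\alpha\,m_s$ of Ref.~\cite{COC} is a single step along $\ell_a$. The requirement of equal rotation parameters amounts to using this one congruence for all sources. It also makes the linear operator independent of $m$. In a general chain the operator depends on the preceding metric, as it does in the spherical GD~\cite{O17,O19}.

\section{Rotating black hole solutions}
\label{bh}

We now apply these results to BHs. We first obtain the general stationary solution from a spherical seed, and then give an explicit solution with unequal rotation parameters.

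\subsection{General stationary solution}

Let $\tilde g$ be a smooth metric, independent of $t$, on the region $r=|x|>r_*$ of $\mathbb R\times\mathbb R^3$. We assume that the slices of constant $t$ are spacelike and that
\begin{equation}
\label{af}
r^{|\beta|}\,\partial^\beta(\tilde g_{\mu\nu}-\eta_{\mu\nu})\to0\quad\text{as } r\to\infty
\end{equation}
for every multi-index $\beta$. The region may contain an ergosphere and a future horizon. For example, every subextremal Kerr metric in Cartesian Kerr--Schild coordinates satisfies these assumptions on a region containing its event horizon. No field equation is imposed. Our seed is the Schwarzschild metric of any mass $M\geq0$,
\begin{equation}
\label{schw}
g=\eta+\frac{2M}{r}\,(dt+dr)^2 ,
\end{equation}
which has determinant $-1$ and spacelike slices.

Fix $r_0>r_*$. We first match the volume elements by an explicit version of Moser's argument~\cite{Moser}. Keeping $t$ and the unit vector $n=x/r$, we define a new radius by
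\begin{equation}
\label{radius}
\bar r^3=r_0^3+3\int_{r_0}^r\sqrt{-\tilde g(r'n)}\;r'^2\,dr' .
\end{equation}
This is a diffeomorphism on a neighbourhood of $r\ge r_0$, and $d^3\bar x=\sqrt{-\tilde g}\,d^3x$. By Eq.~\eqref{af}, $\bar r/r-1$ tends to zero together with all its scaled derivatives, so Eq.~\eqref{af} is preserved. Dropping the bars, we have $\det\tilde g=-1$.

Let $\gamma_s$ and $N^i_s$ interpolate linearly between the spatial metrics and between the shifts of $g$ and $\tilde g$. The metrics
\begin{equation}
g_s=-\frac{dt^2}{\det\gamma_s}+(\gamma_s)_{ij}\,(dx^i+N^i_s\,dt)(dx^j+N^j_s\,dt)
\end{equation}
are Lorentzian, have determinant $-1$, and join $g$ to $\tilde g$.

The difficulty is that the region is not compact. We deal with the distant part by scaling. Apply the Lemma with $d=3$ to $g_*=\eta$ on the unit ball, and let $\epsilon$ be the radius of $B$. Choose finitely many points $x_j$ in the shell $1\le r\le2$, such that the balls with centres $x_j$ and radii $\epsilon|x_j|/4$ cover the shell. Dilate these balls by all integer powers of two. For each $j$, the enlarged balls with centres $2^nx_j$ and radii $2^n|x_j|/4$ have disjoint closures.

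Take a partition of unity $\{\chi_j\}$ that is invariant under these dilations, with $\chi_j$ supported in the small balls of the $j$th family. Take also a cutoff $\omega_L=\omega(r/L)$ with values in $[0,1]$, equal to $0$ for $r\le L$ and to $1$ for $r\ge2L$. Consider the metrics $g_{s_j(x)}(x)$ with
\begin{equation}
s_j=\omega_L\,(\chi_1+\dots+\chi_j).
\end{equation}
Rescale the coordinates and the metric so that a given enlarged ball becomes the unit ball. Such a rescaling takes steps to steps. By Eq.~\eqref{af}, if $L$ is large enough, the rescaled metrics lie in ${\cal N}$ for every ball that meets $r\ge L$.

The Lemma therefore applies to all the balls of one family at once, and passes from $s_{j-1}$ to $s_j$ in at most $N_0$ steps. There are finitely many families, so a finite chain joins $g$ to $g_{\omega_L}$. This metric equals $\tilde g$ for $r\ge2L$.

Finally, let $\omega'$ be a cutoff equal to $1$ for $r\ge r_0$ and to $0$ near the inner edge of the domain. The path $g_{(1-s)\omega_L+s\omega'}$ is constant outside a compact set, so Result~3 completes the chain. We conclude:

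\medskip\noindent{\bf Result 4.} {\em Let $\tilde g$ be a smooth stationary metric with spacelike slices that satisfies Eq.~\eqref{af}. After the change of radius~\eqref{radius}, it coincides on the whole region $r\ge r_0$ with the end of a finite chain of stationary steps starting from the Schwarzschild metric~\eqref{schw}.}\medskip

Its source is thus a finite sum~\eqref{split}, each term of which obeys an exactly linear equation. There is no restriction on the spin, the equation of state, the algebraic type, or the distribution of angular momentum between the BH and its hair. Since chains can be reversed, any two such metrics can serve as seed and target on a common region, including Kerr metrics with different $a$. If $\tilde g$ is axially symmetric, Result~3 with $d=2$ also gives an axially symmetric chain on any compact region away from the axis.

\subsection{Counter-rotating solution}

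Even one step can introduce a different rotation parameter. Take as seed the G\"urses--G\"ursey metric $g$ with mass function $m(r)\ge0$, now in Boyer--Lindquist coordinates. With $\Delta=r^2-2rm+a^2$, its inverse is given by
\begin{equation}
\label{ham}
\rho^2g^{-1}(p,p)=-\frac{\left[(r^2+a^2)p_t+a\,p_\phi\right]^2}{\Delta}+\Delta\,p_r^2+p_\theta^2+\left(\frac{p_\phi}{\sin\theta}+a\,p_t\sin\theta\right)^2 .
\end{equation}
As in Carter's separation~\cite{Carter}, this expression generates the null geodesics, and $\theta$ appears only in its last term. For $p_t=1$, the $\theta$-derivative of that term vanishes when $p_\phi=\pm a\sin^2\theta$. Null rays with these momenta and $p_\theta=0$ therefore keep $\theta$ constant.

The lower sign gives the principal congruence. For the upper sign, solving the null condition for $p_r$ gives the null geodesic covector
\begin{equation}
\label{kk}
k=dt+a\sin^2\theta\,d\phi+\frac{\sqrt{\rho^4+8\,r\,m\,a^2\sin^2\theta}}{\Delta}\,dr .
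\end{equation}
By Eq.~\eqref{ricci}, the metric
\begin{equation}
\label{counter}
\tilde g=g+\frac{2\,r\,m_s(r)}{\rho^2}\,k\otimes k
\end{equation}
has a mixed Einstein tensor that is exactly linear in $m_s$. For $m_s=0$ it is the G\"urses--G\"ursey metric with parameters $(m,a)$. For $m=0$ we have $k=\ell_{-a}$, and Eq.~\eqref{GGKS} shows that it is the G\"urses--G\"ursey metric with parameters $(m_s,-a)$. It is thus an exact superposition of two sources with opposite rotation parameters.

Let the seed be a Kerr BH, with $m=M>|a|$ and horizon $r_{\rm H}$. Choose $m_s\geq0$ vanishing near $r_{\rm H}$ and equal to a constant $\mu$ at large $r$. From Eq.~\eqref{kk}, we have $\tilde g^{rr}>0$ for all $r>r_{\rm H}$ provided
\begin{equation}
2\,r\,m_s\left(1+\frac{8Ma^2}{r^3}\right)<\Delta .
\end{equation}
This holds for any $\mu$ if $m_s$ is switched on far enough out. All the cylinders of constant $r>r_{\rm H}$ are then timelike, so signals can cross them outwards and $r_{\rm H}$ remains the event horizon. The $1/r$ terms of $\tilde g_{tt}$ and $\tilde g_{t\phi}$ give the total mass and angular momentum,
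\begin{equation}
\tilde M=M+\mu,\qquad \tilde J=a\,(M-\mu).
\end{equation}
In the G\"urses--G\"ursey family $\tilde J/\tilde M$ always equals $a$. Here it can take any value between $a$ and $-a$. In particular, for $\mu=M$ the geometry near the horizon is exactly that of a rotating Kerr BH, while the total angular momentum vanishes. We make no claim about energy conditions for this example.

\section{Conclusions}
\label{con}

We have shown that exact gravitational decoupling needs neither a special form of the metric nor a common rotation parameter. The deformations that are linear in an arbitrary function are precisely the geodesic Kerr--Schild steps. Locally, six steps reach every analytic metric, and every smooth stationary axially symmetric metric with timelike orbits, and this number cannot be lowered. Globally, a finite chain leads from the Schwarzschild metric to every stationary BH covered by Result~4. This establishes, for successive decouplings, the expectation stated in Ref.~\cite{COC}.

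These results have a definite scope. The splitting~\eqref{split} is constructed from the total metric and cannot be prescribed term by term. The individual $S_i$ need not be separately conserved or satisfy energy conditions, and the intermediate metrics need not describe BHs. Only the total source is required to have a physical meaning. The global proof gives a finite number of steps, but not an optimal one.

Two questions remain open. One is whether six steps suffice locally for smooth metrics without symmetry. The other is whether axial symmetry can be kept at every step on the axis itself.

\appendix
\section{Chains between nearby metrics}

We prove the Lemma of Section~\ref{global}. We use the following form of Nash's implicit function theorem, which is the Main Theorem in Sec.~2.3.2 of Ref.~\cite{Gromov}.

\medskip
{\em Let ${\cal D}$ be a smooth differential operator with values in a vector bundle, and let ${\cal A}$ be a set of fields defined by an open condition on their jets. Suppose that, at each $w\in{\cal A}$, the linearisation of ${\cal D}$ has a right inverse which is a differential operator with coefficients depending smoothly on a finite jet of $w$. Fix $\delta>0$. Then there are smooth fields ${\cal D}_w^{-1}(f)\in{\cal A}$, defined for smooth pairs $(w,f)$ in a neighbourhood of ${\cal A}\times\{0\}$ in the fine topology, such that
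\[
{\cal D}\big({\cal D}_w^{-1}(f)\big)={\cal D}(w)+f,\qquad {\cal D}_w^{-1}(0)=w .
\]
The value of ${\cal D}_w^{-1}(f)$ at a point depends only on $w$ and $f$ within distance $\delta$ of that point.}
\medskip

Let $x_0$ be the centre of $U$. We shrink $U$ when necessary. Indices on $\partial_\mu$ run over the $d$ coordinates $x$.

\subsection{Null forms}

Call a null covector $p$ of $g_*(x_0)$ {\em admissible} if the $x$-components of $p^\mu$ do not all vanish and, when $d=2$, $p$ is not a combination of $dx^1$ and $dx^2$. Admissible covectors are open and dense in the null cone.

By the method of characteristics, an admissible covector extends to an invariant closed null form $c_A\,dy^A+dS(x)$, with constant $c_A$. The values of $S$ can be prescribed on a transverse hypersurface, subject only to the given first derivatives at $x_0$. With these data fixed, the extension exists on a fixed ball for all metrics near $g_*$, and depends continuously on the metric in $C^\infty$.

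Let $g,g'\in{\cal N}$ be the two metrics to be joined. Choose such a form $l$ for $g$, and another one $l'$ for $g'$, with different directions. One step~\eqref{amp} along $l'$ makes $l$ null for $g'$. Its amplitude is small and vanishes wherever $g'=g$. At the cost of one step, we may thus assume that $l$ is null for both metrics.

At $x_0$, write $\langle\,,\rangle$ for the full contraction of two tensors with $g_*$, and define the seven-dimensional space
\begin{equation}
W=\{h:\ {\rm tr}\,h=0,\ h(l,l)=0\}\,/\,\mathbb R\,l\otimes l .
\end{equation}
Choose linear maps $\pi_l$ from symmetric tensors to $\mathbb R^7$ that depend smoothly on $l$, annihilate $l\otimes l$, and induce an isomorphism on $W$ at the reference value of $l$. Choose also a linear functional $\lambda$ with $\lambda(l\otimes l)\neq0$.

The quantities $\pi_l(\gamma)$, $\lambda(\gamma)$, $\det\gamma$ and $\gamma^{-1}(l,l)$ are then coordinates on metrics $\gamma$ near $g_*(x_0)$, uniformly for nearby $l$. When $l$ is null, adding a multiple of $l\otimes l$ changes only $\lambda(\gamma)$. Hence two nearby metrics with $l$ null, equal determinants and equal $\pi_l$ differ by one step along $l$.

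\subsection{Cycles}

Let $l$ be null for a metric $\gamma$, and let $p$ and $q$ be closed forms. The {\em cycle} $(p,q)$ consists of three applications of Eq.~\eqref{amp}: along $l$ to make $p$ null, along $p$ to make $q$ null, and along $q$ to make $l$ null again. If $l$, $p$ and $q$ are already null and pairwise non-parallel, all three amplitudes vanish.

We linearise a cycle about this trivial position. Let the input metric vary by $h$, with $h(l,l)=0$, and let $p$ vary by $\zeta$. Put
\begin{equation}
P=\frac{p}{l\cdot p},\qquad Q=\frac{q}{l\cdot q},\qquad V=P\otimes P-Q\otimes Q .
\end{equation}
The third null condition forces the sum of the three steps to have the form $b\,l\otimes l+c\,V$. The first two conditions read
\begin{equation}
h(P,P)+b=\frac{2\,p\cdot\zeta}{(l\cdot p)^2},\qquad h(Q,Q)+b+c\,(P\cdot Q)^2=0 .
\end{equation}
Since $\langle V,V\rangle=-2(P\cdot Q)^2$, the output is, modulo $l\otimes l$,
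\begin{equation}
\label{refl}
h-2\,\frac{\langle h,V\rangle}{\langle V,V\rangle}\,V+(p\cdot\zeta)\,Y,\qquad Y=-\frac{2\,V}{(p\cdot Q)^2}.
\end{equation}
The action on $h$ is a reflection, and $\langle l\otimes l,V\rangle=0$. Consequently the cycle $(p,q)$ followed by $(p+\zeta,q)$ acts, to first order and modulo $l\otimes l$, simply as $h\to h+(p\cdot\zeta)Y$.

Now take $J=7(d+1)$ pairs $(p_a,q_a)$ of closed null forms of $g$, built as above, and functions $v_a(x)$. Apply to $g$ the cycles $(p_a,q_a)$ and $(p_a+dv_a,q_a)$ in turn, for $a=1,\dots,J$. Call the result $g_{\rm out}$, collect the background fields in $z=(g,l,p_a,q_a)$, and set
\begin{equation}
\Phi(z,dv)=\pi_l(g_{\rm out}),\qquad F_a^\mu=\frac{\partial\Phi}{\partial(\partial_\mu v_a)}.
\end{equation}
The map $\Phi$ is a smooth pointwise function of $z$ and $dv$. The same formulas define it for all nearby $z$, whether or not the forms are closed or null.

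Let $z_*$ denote the fields associated with $g_*$. At $z=z_*$ and $v=0$, Eq.~\eqref{refl} gives, throughout the ball,
\begin{equation}
\label{F}
F_a^\mu=p_a^\mu\,\pi_l(Y_a).
\end{equation}

\subsection{Inversion of the linearised operator}

We claim that the pairs can be chosen so that the $J$ vectors
\begin{equation}
\label{Z}
Z_a=\big(F_a^1,\dots,F_a^d,\ \partial_\mu F_a^\mu\big)\in(\mathbb R^d\otimes\mathbb R^7)\oplus\mathbb R^7
\end{equation}
form a basis at $x_0$. By Eq.~\eqref{F}, each $Z_a$ depends only on its own pair. It is therefore enough to show that the vectors obtained from all admissible pairs span this space.

First fix $p$ and vary $q$. A quadratic form $\beta$ that annihilates all the tensors $V$ satisfies $\beta(q,q)=\beta(P,P)\,(l\cdot q)^2$ on the null cone. It is thus a combination of $l\otimes l$ and the metric. Hence the tensors $V$ span $W$, and the vectors $\pi_l(Y)$ span $\mathbb R^7$. The $x$-components of admissible $p^\mu$ span $\mathbb R^d$, so the first entries of the vectors~\eqref{Z} span $\mathbb R^d\otimes\mathbb R^7$.

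Next fix the values of $p$ and $q$ at $x_0$. Admissibility provides a covector $\nu=\nu_\mu dx^\mu$ that is orthogonal to $p$ and not parallel to it, so that $\nu\cdot\nu>0$. Add $\frac12[\nu_\mu(x^\mu-x_0^\mu)]^2$ to the Cauchy data of $p$. By the differentiated eikonal equation, the Hessian of $S$ at $x_0$ changes by $\nu\otimes\nu$. This leaves $p^\mu\partial_\mu p$ unchanged, and therefore also $p^\mu\partial_\mu\pi_l(Y)$. It increases $\partial_\mu p^\mu$ by $\nu\cdot\nu$. The vector~\eqref{Z} thus changes by $(\nu\cdot\nu)\,(0,\pi_l(Y))$. These differences span the last summand $\mathbb R^7$, which proves the claim.

The basis property is an open condition on jets. Let ${\cal A}$ be the set of fields $(z,v)$ on a small ball whose 2-jets lie in a small neighbourhood of that of $(z_*,0)$ at $x_0$, and define
\begin{equation}
{\cal D}(z,v)=\big(z,\Phi(z,dv)\big).
\end{equation}
We invert its linearisation by Nash's device~\cite{Nash}. Given $(\delta z,f)$, solve the $J$ algebraic equations
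\begin{equation}
\sum_aF_a^\mu\,\delta v_a=0,\qquad
\sum_a(\partial_\mu F_a^\mu)\,\delta v_a=\frac{\partial\Phi}{\partial z}\,\delta z-f .
\end{equation}
They have a unique solution because the $Z_a$ form a basis. Taking the divergence of the first equation gives
\begin{equation}
\frac{\partial\Phi}{\partial z}\,\delta z+\sum_aF_a^\mu\,\partial_\mu\delta v_a=f .
\end{equation}
This is a right inverse of order zero, so the Nash--Gromov theorem applies.

\subsection{Completion of the chain}

Choose concentric balls $B\Subset B'\Subset B''\Subset U$, and take $\delta$ smaller than the distance from $B$ to the boundary of $B'$. Let $\chi$ be a cutoff with compact support in $U$, equal to one on $B''$. With $z$ the fields associated with $g$, set
\begin{equation}
w=\big(z_*+\chi\,(z-z_*),\,0\big),\qquad f=\big(0,\ \pi_l(g')-\pi_l(g)\big).
\end{equation}
The pair $(w,f)$ differs from $((z_*,0),0)$ by a small amount on a fixed compact set. It therefore lies in the domain of ${\cal D}^{-1}$ if ${\cal N}$ is small enough.

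We obtain smooth functions $v_a$ with $\pi_l(g_{\rm out})=\pi_l(g')$ on $B''$. On that ball all the forms are closed and $l$ is null for $g$, so the cycles consist of genuine steps. Hence $g_{\rm out}$ has $l$ null and the same determinant as $g'$, and one more step along $l$ takes it to $g'$.

Since $f$ vanishes outside $B$, the locality of ${\cal D}^{-1}$ gives $v_a=0$ outside $B'$. All amplitudes therefore vanish on $B''\setminus B'$ and extend smoothly by zero. The total number of steps is at most $6J+2=N_0$, which proves the Lemma.

\begin{thebibliography}{99}
\bibitem{LIGO} B.~P.~Abbott {\em et al.}, Phys. Rev. Lett. {\bf 116}, 061102 (2016).
\bibitem{EHT} K.~Akiyama {\em et al.}, Astrophys. J. Lett. {\bf 875}, L1 (2019).
\bibitem{Kerr} R.~P.~Kerr, Phys. Rev. Lett. {\bf 11}, 237 (1963).
\bibitem{NJ} E.~T.~Newman and A.~I.~Janis, J. Math. Phys. {\bf 6}, 915 (1965).
\bibitem{O17} J.~Ovalle, Phys. Rev. D {\bf 95}, 104019 (2017).
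\bibitem{O19} J.~Ovalle, Phys. Lett. B {\bf 788}, 213 (2019).
\bibitem{COC} E.~Contreras, J.~Ovalle and R.~Casadio, Phys. Rev. D {\bf 103}, 044020 (2021), arXiv:2101.08569.
\bibitem{GG} M.~G\"urses and F.~G\"ursey, J. Math. Phys. {\bf 16}, 2385 (1975).
\bibitem{Dalui} S.~Dalui and X.-H.~Ge, arXiv:2605.19673.
\bibitem{Dasgupta} A.~Dasgupta, S.~Priyadarshinee, I.~Banerjee and S.~Mahapatra, arXiv:2610.11378.
\bibitem{Giusti} A.~Giusti, arXiv:2610.18380.
\bibitem{Andrade} J.~Andrade, D.~Santana and S.~S.~Chicaiza-Medina, arXiv:2612.41740.
\bibitem{Xan} B.~C.~Xanthopoulos, J. Math. Phys. {\bf 19}, 1607 (1978).
\bibitem{Taub} A.~H.~Taub, Ann. Phys. (N.Y.) {\bf 134}, 326 (1981).
\bibitem{DG} T.~Dereli and M.~G\"urses, Phys. Lett. B {\bf 171}, 209 (1986).
\bibitem{PD} J.~F.~Pleba\'nski and M.~Demia\'nski, Ann. Phys. (N.Y.) {\bf 98}, 98 (1976).
\bibitem{CL} W.~Chen and H.~L\"u, Phys. Lett. B {\bf 658}, 158 (2008).
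\bibitem{Huber} A.~Huber, arXiv:1908.08735.
\bibitem{CLS} B.~Coll, J.~Llosa and D.~Soler, Gen. Relativ. Gravit. {\bf 34}, 269 (2002).
\bibitem{LS} J.~Llosa and D.~Soler, Class. Quantum Grav. {\bf 22}, 893 (2005).
\bibitem{LC} J.~Llosa and J.~Carot, Class. Quantum Grav. {\bf 26}, 055013 (2009); see also arXiv:0907.3608.
\bibitem{Harte} A.~I.~Harte, Phys. Rev. Lett. {\bf 113}, 261103 (2014), arXiv:1409.4674.
\bibitem{Nash} J.~Nash, Ann. Math. {\bf 63}, 20 (1956).
\bibitem{Gromov} M.~Gromov, {\em Partial Differential Relations} (Springer, Berlin, 1986).
\bibitem{DY} D.~M.~DeTurck and D.~Yang, Duke Math. J. {\bf 51}, 243 (1984).
\bibitem{CH} R.~Courant and D.~Hilbert, {\em Methods of Mathematical Physics}, Vol.~II (Interscience, New York, 1962), Ch.~V.
\bibitem{Moser} J.~Moser, Trans. Am. Math. Soc. {\bf 120}, 286 (1965).
\bibitem{Carter} B.~Carter, Phys. Rev. {\bf 174}, 1559 (1968).
\end{thebibliography}

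\end{document}
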